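\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\dd}{\mathrm d}
\newcommand{\dy}{\mathrm{dy}}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cI}{\mathscr I}
\newcommand{\cS}{\mathscr S}
\newcommand{\RS}{\mathscr R^{\gamma_1,\gamma_2}}
\newcommand{\CCC}{\mathscr C\!\mathscr C_{2,2}^{\gamma_1,\gamma_2}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

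\title{Rough Sheets from Centred Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chouk and Gubinelli on pathwise
integration in the plane and on the Stratonovich formula for the fractional
Brownian sheet. A sheet is enhanced by the integrals of finitely many powers of
its increment, and each integral is obtained by sewing one Taylor polynomial.
The argument covers all H\"older exponents in $(0,1]$ and all Hurst parameters
above $1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}

A function of a rough path is integrated in three steps
\cite{Lyons,Gubinelli,FdLP}. One expands the function by Taylor's formula, takes
the integrals of the monomials as data, and sews the resulting local
approximations together. For a sheet $x:[0,1]^2\to\R$ the chain rule
\begin{equation}\label{eq:chain}
\partial_s\partial_t\varphi(x)
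=\varphi'(x)\,\partial_s\partial_tx+\varphi''(x)\,\partial_sx\,\partial_tx
\end{equation}
calls for two integrals. Chouk and Gubinelli \cite{CG} constructed both for
H\"older exponents above $1/3$, by a much longer route. They sew in each
direction separately, which leads to boundary integrals, split iterated
integrals and controlled sheets.

The purpose of this note is to show that the three one-dimensional steps are
enough in the plane as well. As in \cite{CG}, let $\CCC$ be the space of
continuous functions $A$ on $[0,1]^4$ such that
$|A_{s_1s_2;t_1t_2}|\le C|s_2-s_1|^{\gamma_1}|t_2-t_1|^{\gamma_2}$, normed by
the best constant $C$, and put
$\delta x_{s_1s_2;t_1t_2}=x_{s_2t_2}-x_{s_1t_2}-x_{s_2t_1}+x_{s_1t_1}$.
The space $C^m(\R)$ carries the topology of locally uniform convergence of the
derivatives of order at most $m$.

\begin{theorem}\label{th:main}
Let $\gamma_1,\gamma_2\in(0,1]$ and let $m$ be the least integer strictly larger
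than $1/\gamma_1+1/\gamma_2-2$. There are a complete metric space $\RS$ of rough
sheets and two continuous maps
\[
\cI_a:C^m(\R)\times\RS\to\CCC,\qquad a=1,2,
\]
with the following properties.
\begin{enumerate}
\item[(i)] Every smooth sheet $x$ has a canonical lift $\X\in\RS$, and for all
$(s_1,s_2,t_1,t_2)\in[0,1]^4$
\begin{align*}
\cI_1(\varphi,\X)_{s_1s_2;t_1t_2}&=\int_{s_1}^{s_2}\!\!\int_{t_1}^{t_2}
\varphi(x_{st})\,\partial_s\partial_tx_{st}\,\dd t\,\dd s,\\
\cI_2(\varphi,\X)_{s_1s_2;t_1t_2}&=\int_{s_1}^{s_2}\!\!\int_{t_1}^{t_2}
\varphi(x_{st})\,\partial_sx_{st}\,\partial_tx_{st}\,\dd t\,\dd s.
\end{align*}
\item[(ii)] A fractional Brownian sheet $x$ with Hurst parameters
$H_i>\max(\gamma_i,1/4)$ can be enhanced to a random rough sheet $\X\in\RS$,
which is a limit of lifts of smooth sheets. Almost surely, for all
$\varphi\in C^{m+2}(\R)$,
\begin{equation}\label{eq:strato}
\delta\varphi(x)=\cI_1(\varphi',\X)+\cI_2(\varphi'',\X).
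\end{equation}
\end{enumerate}
\end{theorem}

If $\gamma_1,\gamma_2>1/3$ then $m\le4$, so this contains
\cite[Theorem 1.1]{CG}, where the integrands belong to $C^8_b(\R)$. That
statement uses the same letters for Hurst parameters and H\"older exponents; the
strict inequality between them appears in \cite[Section 6]{CG}. The space $\RS$
built here differs from theirs. Above $1/3$ its elements consist of $x$ and at
most eight functions of rectangles, subject to one Chen relation. For the
fractional Brownian sheet the two constructions give the same integrals
(Remark~\ref{rem:same}). The integration of general controlled sheets, which is
an intermediate result of \cite{CG}, is neither used nor reproved.

Here is the reason for the simplification. To sew in the first direction alone,
one needs an approximation on rectangles $I_1\times I_2$ whose additivity defect
is $o(|I_1|)$ for fixed $I_2$. A Taylor polynomial does not provide this,
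because the oscillation of $x$ does not vanish when only one side shrinks. The
boundary integrals of \cite{CG} repair that failure. We instead refine both
directions together, along grids whose cells satisfy
$|I_1|^{\gamma_1}\approx|I_2|^{\gamma_2}$, and then a Taylor polynomial is
accurate enough. Such grids cut the short side of a thin rectangle at most once
until their step falls below its length. This is why the product bound that
defines $\CCC$ survives.

The closest earlier work is that of Hakiki and Tindel \cite{HT}, who proposed to
shorten \cite{CG} by relying more on Taylor expansions before sewing. They keep
the directional sewing maps and treat the case $\gamma_1>1/3$, $\gamma_2>1/2$
with $14$ iterated integrals, against the $36$ that they count in \cite{CG}.
They leave the case of two rough directions to later work. The construction of
\cite{CG} is also presented, and compared with Skorohod integration, by Chouk
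and Tindel \cite{CT}.

Several of the ideas used below come from elsewhere. Recentred monomials
measured at one anisotropic scale are the viewpoint of Hairer's reconstruction
theorem \cite{Hairer}. Sewing by dyadic refinement is due to Feyel and de La
Pradelle \cite{FdLP}, and higher-dimensional versions without mixed differences
occur in \cite{Zust,ST,Bouafia,CS,CDET}. Proposition~\ref{prop:sewing} is a
variant of these that keeps track of a product weight. In the Gaussian part we
follow \cite{CG} in using a frequency cutoff, Wick's formula and
hypercontractivity, and we conclude by Kolmogorov's chaining argument, as is
done for rough paths in \cite[Chapter 3]{FH}. All Wick contractions are bounded
at once by Lemma~\ref{lem:diagram}. Its threshold $1/4$ is the one found by
Coutin and Qian \cite{CQ} for fractional Brownian motion. No result of rough
path or rough sheet theory is assumed.

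\medskip
\noindent\textbf{Plan.}
Sec.~\ref{sec:sewing} contains the sewing lemma. Sec.~\ref{sec:rough} expands a
smooth integral, extracts the definition of a rough sheet from the expansion,
and proves the deterministic part of Theorem~\ref{th:main}.
Sec.~\ref{sec:fbs} treats the fractional Brownian sheet.

\section{Abstract integration over rectangles}\label{sec:sewing}

Throughout, $\gamma_1,\gamma_2,m$ are as in Theorem~\ref{th:main} and
$\kappa=1/\gamma_1+1/\gamma_2-2$, so that $0\le\kappa<m$. Constants implied by
$\lesssim$ depend only on the exponents in play, unless we say otherwise.

\subsection{Biincrements}

A \emph{rectangle} is a set
$R=I_1\times I_2=[s_1,s_2]\times[t_1,t_2]\subset[0,1]^2$ with nonempty interior.
We write $|R|$ for its area and define its \emph{weight} and its \emph{size} by
\[
w(R)=|I_1|^{\gamma_1}|I_2|^{\gamma_2},\qquad
\rho(R)=\max\bigl(|I_1|^{\gamma_1},|I_2|^{\gamma_2}\bigr).
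\]
Both increase with $R$ and are at most $1$. A \emph{biincrement} is a real
function $R\mapsto A_R$ of rectangles. All biincrements, including $w$ and
$\rho$, are given the value $0$ on sets with empty interior. For $j\ge0$ put
\[
\|A\|_j=\sup_R\frac{|A_R|}{w(R)\rho(R)^j},\qquad\text{so that}\quad
\|A\|_0\le\|A\|_j .
\]

A \emph{cut} $R=R'\cup R''$ divides $R$ into two rectangles along a horizontal
or vertical line. We always call $R'$ the piece that contains the lower left
corner of $R$. A biincrement is \emph{additive} if $A_R=A_{R'}+A_{R''}$ for
every cut. The defect of additivity of a biincrement $\Xi$ is measured by
\[
K(\Xi)=\sup_{R=R'\cup R''}\frac{|\Xi_R-\Xi_{R'}-\Xi_{R''}|}{w(R)\rho(R)^m}.
\]
If $A$ is additive and $\|A\|_0<\infty$, then $F_{st}=A_{[0,s]\times[0,t]}$ is
continuous and $A_R=\delta F_{s_1s_2;t_1t_2}$. We identify $A$ with the element
$\delta F$ of $\CCC$, whose norm is $\|A\|_0$.

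\subsection{The sewing map}

For $n\ge0$ let $\cG_n$ be the set of cells of the regular grid on $[0,1]^2$
with step $2^{-\lceil n/\gamma_i\rceil}$ in direction $i$. Each $Q\in\cG_n$
satisfies $\rho(Q)\le2^{-n}$ and is the union of a bounded number of cells of
$\cG_{n+1}$.

\begin{proposition}\label{prop:sewing}
If $K(\Xi)<\infty$, the limit
\[
(\cS\Xi)_R=\lim_{n\to\infty}\sum_{Q\in\cG_n}\Xi_{Q\cap R}
\]
exists for every rectangle $R$, and $\|\cS\Xi-\Xi\|_m\lesssim K(\Xi)$. Moreover
$\cS\Xi$ is additive, and it is the only additive biincrement $A$ with
$\|A-\Xi\|_m<\infty$.
\end{proposition}

\begin{proof}
Fix $R=I_1\times I_2$ and let $n_0\ge0$ be the integer with
$1\le2^{n_0}\rho(R)<2$. For $n\ge n_0$ the grid $\cG_n$ divides $I_i$ into
\begin{equation}\label{eq:pieces}
L_i\le2+2\cdot2^{n/\gamma_i}|I_i|\le4\,(2^n\rho(R))^{1/\gamma_i}
\end{equation}
intervals $J$. By concavity,
$\sum_J|J|^{\gamma_i}\le L_i^{1-\gamma_i}|I_i|^{\gamma_i}$. Multiplying these
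bounds for $i=1,2$ gives
$\sum_{Q\in\cG_n}w(Q\cap R)\le16\,(2^n\rho(R))^\kappa w(R)$, and therefore
\begin{equation}\label{eq:count}
\sigma_n:=\sum_{Q\in\cG_n}w(Q\cap R)\rho(Q\cap R)^m
\le16\,w(R)\rho(R)^m\,(2^n\rho(R))^{\kappa-m}.
\end{equation}
As $m>\kappa$, we get $\sum_{n\ge n_0}\sigma_n\lesssim w(R)\rho(R)^m$. All the
assertions follow from this estimate.

\emph{Existence and bound.} Put $S^n_R=\sum_{Q\in\cG_n}\Xi_{Q\cap R}$. If a grid
divides a rectangle $P$ into $L$ pieces, these are reached by $L-1$ successive
cuts. Hence the sum of $\Xi$ over the pieces differs from $\Xi_P$ by at most
$LK(\Xi)w(P)\rho(P)^m$. Apply this to $P=R$ with the grid $\cG_{n_0}$, where $L$
is bounded by \eqref{eq:pieces}. Apply it also to each $P=Q\cap R$,
$Q\in\cG_n$, with the grid $\cG_{n+1}$. We obtain
\[
|S^{n_0}_R-\Xi_R|\lesssim K(\Xi)\,w(R)\rho(R)^m,\qquad
|S^{n+1}_R-S^n_R|\lesssim K(\Xi)\,\sigma_n ,
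\]
and it remains to sum over $n\ge n_0$.

\emph{Additivity.} A cut of $R$ either cuts $Q\cap R$ or leaves it whole. Thus
$|S^n_R-S^n_{R'}-S^n_{R''}|\le K(\Xi)\sigma_n\to0$.

\emph{Uniqueness.} If $A$ is additive then $A_R=\sum_{Q\in\cG_n}A_{Q\cap R}$.
Thus $|A_R-S^n_R|\le\|A-\Xi\|_m\,\sigma_n\to0$.
\end{proof}

\section{Expansion of a two-parameter integral}\label{sec:rough}

We write $x_R$ for the value of $x$ at the lower left corner of $R$, and
$\osc_Rx=\sup_Rx-\inf_Rx$. Suppose first that $x$ is smooth. Put
$\omega_1=\partial_s\partial_tx$ and $\omega_2=\partial_sx\,\partial_tx$, and
consider the centred moments
\begin{equation}\label{eq:lift}
X^{a,j}_R=\iint_R(x_{st}-x_R)^j\,\omega_a(s,t)\,\dd s\,\dd t,
\qquad a=1,2,\quad0\le j<m.
\end{equation}
Replacing $\varphi\in C^m(\R)$ by its Taylor polynomial at $x_R$ in
$\iint_R\varphi(x)\omega_a$ gives
\begin{equation}\label{eq:germ}
\Xi^a_R=\sum_{j=0}^{m-1}\frac{\varphi^{(j)}(x_R)}{j!}\,X^{a,j}_R .
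\end{equation}
Since $\gamma_i\le1$, we have $|R|\le w(R)$ and $\osc_Rx\le C\rho(R)$ with $C$
depending on $x$. It follows that
\begin{equation}\label{eq:smooth}
\|X^{a,j}\|_j<\infty,\qquad
\Bigl\|\iint\varphi(x)\,\omega_a-\Xi^a\Bigr\|_m<\infty .
\end{equation}
Finally, for every cut $R=R'\cup R''$ we have $x_{R'}=x_R$, and the binomial
formula gives the Chen relation
\begin{equation}\label{eq:chen}
X^{a,j}_R=X^{a,j}_{R'}+\sum_{i=0}^j\binom ji(x_{R''}-x_R)^{j-i}X^{a,i}_{R''}.
\end{equation}

\subsection{Rough sheets}

\begin{definition}
A \emph{rough sheet} is a family $\X=(x,(X^{a,j})_{a=1,2;\,0\le j<m})$, made of
a function $x:[0,1]^2\to\R$ and of biincrements $X^{a,j}$, such that
$X^{1,0}=\delta x$, relation \eqref{eq:chen} holds for every cut, and
\[
\|\X\|=\|x\|_\gamma+\sum_{a,j}\|X^{a,j}\|_j<\infty,\qquad\text{where}\quad
\|x\|_\gamma=\sup|x|+\sup_R\frac{\osc_Rx}{\rho(R)}.
\]
The set of rough sheets, with the distance $\|\X-\Y\|$, is denoted by $\RS$. The
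\emph{lift} of a smooth sheet is given by \eqref{eq:lift}. A rough sheet is
\emph{geometric} if it is a limit of such lifts.
\end{definition}

The families of finite norm form a Banach space in which convergence implies
pointwise convergence. The algebraic constraints therefore define a closed
subset, and $\RS$ is complete.

\subsection{Integration and change of variables}

\begin{theorem}\label{th:integral}
For $\varphi\in C^m(\R)$ and $\X\in\RS$ define $\Xi^a$ by \eqref{eq:germ}. Then
$K(\Xi^a)<\infty$, and
\[
\cI_a(\varphi,\X):=\cS\Xi^a
\]
defines a continuous map $C^m(\R)\times\RS\to\CCC$. If $\X$ is the lift of a
smooth sheet, then $\cI_a(\varphi,\X)_R=\iint_R\varphi(x)\,\omega_a$.
\end{theorem}

\begin{proof}
Take a cut $R=R'\cup R''$ and put $\Delta=x_{R''}-x_R$. By \eqref{eq:chen} and
Taylor's formula,
\begin{align*}
\Xi^a_{R'}+\Xi^a_{R''}-\Xi^a_R
&=\sum_{i=0}^{m-1}\frac{X^{a,i}_{R''}}{i!}
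\Bigl(\varphi^{(i)}(x_R+\Delta)
-\sum_{l=0}^{m-i-1}\varphi^{(i+l)}(x_R)\frac{\Delta^l}{l!}\Bigr)\\
&=\sum_{i=0}^{m-1}\frac{X^{a,i}_{R''}\,\Delta^{m-i}}{i!\,(m-i-1)!}
\int_0^1(1-\theta)^{m-i-1}\varphi^{(m)}(x_R+\theta\Delta)\,\dd\theta .
\end{align*}
After division by $w(R)\rho(R)^m$, this is a fixed polynomial in the quantities
\[
\frac{X^{a,i}_{R''}}{w(R)\rho(R)^i},\qquad\frac{\Delta}{\rho(R)},\qquad
\int_0^1(1-\theta)^{m-i-1}\varphi^{(m)}(x_R+\theta\Delta)\,\dd\theta .
\]
The first two are linear in $\X$ and bounded by $\|\X\|$. The third is bounded
and continuous in $(\varphi,\X)$, uniformly over all cuts, because
$|x_R+\theta\Delta|\le\sup|x|$ and $\varphi^{(m)}$ is uniformly continuous on
compact sets. Hence $K(\Xi^a)<\infty$, and $(\varphi,\X)\mapsto\Xi^a$ is
continuous for the seminorm $K$. By \eqref{eq:germ}, $\|\Xi^a\|_0$ is finite and
the same map is continuous for $\|\cdot\|_0$. Now $\cS$ is linear, and
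Proposition~\ref{prop:sewing} gives $\|\cS\Xi\|_0\lesssim\|\Xi\|_0+K(\Xi)$. This
proves the continuity of $\cI_a$.

For a smooth sheet, $R\mapsto\iint_R\varphi(x)\omega_a$ is additive and
satisfies \eqref{eq:smooth}. It equals $\cS\Xi^a$ by the uniqueness part of
Proposition~\ref{prop:sewing}.
\end{proof}

\begin{corollary}\label{cor:chain}
Formula \eqref{eq:strato} holds for every geometric rough sheet $\X$ and every
$\varphi\in C^{m+2}(\R)$.
\end{corollary}

\begin{proof}
For the lift of a smooth sheet it is the integral of \eqref{eq:chain}. On each
rectangle, both sides are continuous functions of $\X$.
\end{proof}

\begin{remark}
If $\varphi\in C^{m+1}(\R)$, the three quantities in the proof of
Theorem~\ref{th:integral} are Lipschitz in $\X$ on bounded sets, and so are the
coefficients in \eqref{eq:germ}. Hence $\cI_a(\varphi,\cdot)$ is Lipschitz on
bounded sets.
\end{remark}

\section{Lift of the fractional Brownian sheet and Stratonovich formula}
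\label{sec:fbs}

The fractional Brownian sheet with Hurst parameters $H_1,H_2\in(0,1]$ is the
continuous centred Gaussian field with covariance
\[
\E[x_{st}x_{s't'}]=\tfrac14\bigl(s^{2H_1}+s'^{2H_1}-|s-s'|^{2H_1}\bigr)
\bigl(t^{2H_2}+t'^{2H_2}-|t-t'|^{2H_2}\bigr).
\]
We use its harmonizable representation, written in real form. Let
$\cH=L^2((0,\infty);\R^2)$. For $H\in(0,1)$ and integers $N\ge1$ define elements
of $\cH$ by
\[
e_s(\xi)=c_H\,\xi^{-H-1/2}\,(\cos s\xi-1,\ \sin s\xi),\qquad
e^N_s=e_s\mathbf 1_{(0,N]} .
\]
By scaling, $c_H$ can be chosen so that $\|e_s-e_u\|=|s-u|^H$. Then
$\|e^N_s-e^N_u\|\le|s-u|^H$, $e^N_0=0$, and $e^N_s\to e_s$ in $\cH$. The curve
$s\mapsto e^N_s$ is smooth, and its derivative $\dot e^N_s$ satisfies
\begin{equation}\label{eq:dot}
\langle\dot e^N_s,e^M_u\rangle=v_{N\wedge M}(s)-v_{N\wedge M}(s-u),\qquad
v_L(u)=c_H^2\int_0^L\frac{\sin u\xi}{\xi^{2H}}\,\dd\xi .
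\end{equation}
For $u\ne0$ we have
$v_L(u)=c_H^2\sgn(u)|u|^{2H-1}\int_0^{L|u|}\xi^{-2H}\sin\xi\,\dd\xi$, and the
improper integral $\int_0^\infty\xi^{-2H}\sin\xi\,\dd\xi$ converges. Therefore
\begin{equation}\label{eq:v}
v_L(0)=0,\qquad\sup_L|v_L(u)|\lesssim|u|^{2H-1}\quad(u\neq0),\qquad
\lim_{L\to\infty}v_L(u)\text{ exists.}
\end{equation}
In the degenerate case $H=1$ we let $e^N_s=e_s$ be $s$ times a fixed unit
vector. The same properties then hold with $v_L(u)=u$.

Let $e$ and $\bar e$ be the curves attached to $H_1$ and $H_2$. Let $W$ be an
isonormal process on $\cH\otimes\cH$, that is, a linear isometry into a space of
centred Gaussian variables. Set
\[
x_{st}=W(e_s\otimes\bar e_t),\qquad x^N_{st}=W(e^N_s\otimes\bar e^N_t).
\]
Then $x$ has the covariance above, and $x^N$ is the frequency cutoff used in
\cite{CG}. The kernel of $x^N$ is smooth in $(s,t)$. Hence $x^N$ has a smooth
version, which vanishes on the two axes and whose derivatives are obtained by
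differentiating the kernel. Let $\X^N=(x^N,X^{a,j}[x^N])$ be its lift.

\begin{theorem}\label{th:lift}
Suppose that $H_i>\max(\gamma_i,1/4)$ for $i=1,2$. There is a random geometric
rough sheet $\X$, whose first component is a version of $x$, such that
$\E\|\X^N-\X\|^p\to0$ for every $p\in[1,\infty)$.
\end{theorem}

We shall use two classical facts \cite[Theorems 1.28 and 5.10]{Janson}.
\emph{Wick's formula} states that centred jointly Gaussian variables satisfy
$\E[G_1\cdots G_{2n}]=\sum_\pi\prod_{\{i,i'\}\in\pi}\E[G_iG_{i'}]$, where $\pi$
runs over the pairings of $\{1,\dots,2n\}$. By \emph{hypercontractivity},
$\|Z\|_{L^p}\le C_{n,p}\|Z\|_{L^2}$ for all $p<\infty$ and all $Z$ in the $L^2$
closure of the polynomials of degree at most $n$ in $W$.

Since the covariance is a product, every term in Wick's formula will split into
two one-dimensional integrals, which we now describe. Fix
$I=[s_1,s_2]\subset[0,1]$. A \emph{word of order $k$} is a list
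$f^N_1(s),\dots,f^N_n(s)$ of functions of $s\in I$, each of one of the four
types
\[
e^N_{s_1},\qquad e^N_s,\qquad e^N_s-e^N_{s_1},\qquad\dot e^N_s ,
\]
in which the third type occurs exactly $k$ times and the fourth exactly once.
The types do not depend on $N$. For a pairing $\pi$ of the $2n$ entries
$f^N_1(s),\dots,f^N_n(s),f^M_1(u),\dots,f^M_n(u)$, put
\[
D^{N,M}_\pi=\iint_{I^2}\prod_{\{f,g\}\in\pi}\langle f,g\rangle\,\dd s\,\dd u .
\]

\begin{lemma}\label{lem:diagram}
Let $H>1/4$. For every word of order $k$ and every pairing $\pi$, the integral
$D^{N,M}_\pi$ converges as $N,M\to\infty$, and
$|D^{N,M}_\pi|\le C_{H,n}|I|^{(2k+2)H}$.
\end{lemma}

\begin{proof}
Put $h=|I|\le1$. Call the entries of the third and fourth types \emph{small},
and those of the fourth type \emph{dotted}. There are $2k+2$ small entries, and
we show that each contributes a factor $h^H$.

A bracket with no dotted entry and with $\nu$ small entries converges pointwise.
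By the Cauchy--Schwarz inequality it is bounded by $h^{\nu H}$.

Next consider a bracket with exactly one dotted entry, say $\dot e^N_s$; the case
of $\dot e^M_u$ is symmetric. It has $\nu=1$ or $\nu=2$ small entries. By
\eqref{eq:dot} it equals
\[
v_L(s)-v_L(s-r)\quad\text{if }\nu=1,\qquad
v_L(s-s_1)-v_L(s-r)\quad\text{if }\nu=2,
\]
with $r\in\{s_1,s,u\}$ and $L\in\{N,N\wedge M\}$. Let
$G(s,u)=|s-s_1|^{2H-1}+|s-u|^{2H-1}$, and note that
$s^{2H-1}\le1+|s-s_1|^{2H-1}$. By \eqref{eq:v} the bracket converges pointwise,
and it is dominated almost everywhere by a multiple of $1+G$ if $\nu=1$ and of
$G$ if $\nu=2$. Since $H>1/4$,
\[
\|G\|_{L^2(I^2)}\lesssim h^{2H},\qquad
\|1+G\|_{L^2(I^2)}\lesssim h+h^{2H}\lesssim h^H .
\]
In both cases the dominating function has $L^2(I^2)$ norm $\lesssim h^{\nu H}$.

\emph{Case 1: the two dotted entries lie in different brackets.} Bound these two
brackets in $L^2(I^2)$ and the others uniformly. The Cauchy--Schwarz inequality
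gives one factor $h^H$ per small entry, and dominated convergence gives the
limit.

\emph{Case 2: the two dotted entries are paired.} The integrand is
$\langle\dot e^N_s,\dot e^M_u\rangle F(s,u)$, where $F$ is the product of the
other brackets. Integration by parts in $u$ yields
\[
D^{N,M}_\pi
=\int_I\langle\dot e^N_s,e^M_{s_2}-e^M_{s_1}\rangle F(s,s_2)\,\dd s
-\iint_{I^2}\langle\dot e^N_s,e^M_u-e^M_{s_1}\rangle\,\partial_uF(s,u)\,
\dd s\,\dd u .
\]
The first integrand converges pointwise. It is dominated by a multiple of
$h^{2kH}G(s,s_2)$, whose integral over $I$ is $\lesssim h^{(2k+2)H}$. In the
second integral, each term of Leibniz's rule replaces one entry $e^M_u$ or
$e^M_u-e^M_{s_1}$ of $F$ by $\dot e^M_u$. The resulting product has at least
$2k+2$ small entries, and its two dotted entries lie in different brackets. The
argument of Case~1 applies to it.
\end{proof}

The second lemma reduces the norm of $\RS$ to countably many rectangles. A
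rectangle is \emph{dyadic} if each of its sides has the form
$[i2^{-n},(i+1)2^{-n}]$; the two sides may have different lengths. Put
\[
|\X|_\dy=\max_{a,j}\ \sup_{Q\text{ dyadic}}\frac{|X^{a,j}_Q|}{w(Q)\rho(Q)^j}.
\]

\begin{lemma}\label{lem:dyadic}
Let $\X,\Y$ be the lifts of smooth sheets $x,y$ that vanish on the two axes.
Then
\[
\|\X-\Y\|\lesssim(1+|\X|_\dy+|\Y|_\dy)^{m-1}\,|\X-\Y|_\dy .
\]
\end{lemma}

\begin{proof}
By continuity it suffices to consider rectangles $R$ whose vertices have dyadic
rational coordinates. Each side of $R$ is the union of its maximal dyadic
subintervals. These are finite in number, with at most two of each length. Their
products $Q$ partition $R$, and summing two geometric series gives
\begin{equation}\label{eq:whitney}
\sum_Qw(Q)\lesssim w(R).
\end{equation}
As $\delta x=X^{1,0}$ is additive, we get $\|\delta x\|_0\lesssim|\X|_\dy$.
Since $x$ vanishes on the axes, $x_{s't}-x_{st}=\delta x_{ss';0t}$, and likewise
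in the second direction. Hence $\|x\|_\gamma\lesssim|\X|_\dy$. In the same way
$\|y\|_\gamma\lesssim|\Y|_\dy$ and $\|x-y\|_\gamma\lesssim|\X-\Y|_\dy$.

By \eqref{eq:lift} and the binomial formula,
\[
X^{a,j}_R=\sum_Q\sum_{i=0}^j\binom ji(x_Q-x_R)^{j-i}X^{a,i}_Q ,
\]
where $|x_Q-x_R|\le\|x\|_\gamma\,\rho(R)$ and
$|X^{a,i}_Q|\le|\X|_\dy\,w(Q)\rho(R)^i$. Subtract the same identity for $\Y$.
Each summand has at most $m$ factors, which we exchange one at a time. The
contribution of $Q$ to the difference is then
\[
\lesssim(1+|\X|_\dy+|\Y|_\dy)^{m-1}\,|\X-\Y|_\dy\;w(Q)\rho(R)^j ,
\]
and \eqref{eq:whitney} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lift}}

\paragraph{Step 1: A fixed rectangle.}
Let $\eta=\min_i(H_i-\gamma_i)>0$. We claim that for every rectangle $R$, all
$a,j$ and every $p<\infty$,
\begin{equation}\label{eq:moment}
X^{a,j}_R[x^N]\text{ converges in }L^p(\Omega),\qquad
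\sup_N\bigl\|X^{a,j}_R[x^N]\bigr\|_{L^p}\lesssim|R|^\eta\,w(R)\rho(R)^j .
\end{equation}
Insert in \eqref{eq:lift} the identities
\begin{gather*}
x^N_{st}-x^N_R=W\bigl((e^N_s-e^N_{s_1})\otimes\bar e^N_t\bigr)
+W\bigl(e^N_{s_1}\otimes(\bar e^N_t-\bar e^N_{t_1})\bigr),\\
\omega_1=W(\dot e^N_s\otimes\dot{\bar e}^N_t),\qquad
\omega_2=W(\dot e^N_s\otimes\bar e^N_t)\,W(e^N_s\otimes\dot{\bar e}^N_t),
\end{gather*}
and expand the $j$th power. Then $X^{a,j}_R[x^N]$ is a sum of $2^j$ terms of the
form
\[
Z^N=\iint_R\ \prod_{i=1}^{j+a}W\bigl(f^N_i(s)\otimes g^N_i(t)\bigr)\,
\dd s\,\dd t ,
\]
where $(f_i^N)$ is a word of order $k$ on $I_1$, $(g_i^N)$ is a word of order
$l$ on $I_2$, and $k+l=j$. We have
$\E[W(f\otimes g)W(f'\otimes g')]=\langle f,f'\rangle\langle g,g'\rangle$, so
Fubini's theorem and Wick's formula give
\[
\E[Z^NZ^M]=\sum_\pi D^{N,M}_\pi\,\bar D^{N,M}_\pi ,
\]
where $D$ and $\bar D$ belong to the two words. By Lemma~\ref{lem:diagram} this
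has a limit as $N,M\to\infty$. Thus $\E(Z^N-Z^M)^2\to0$. The same lemma gives
\[
\|Z^N\|_{L^2}\lesssim|I_1|^{(k+1)H_1}|I_2|^{(l+1)H_2}
\le|R|^\eta\,w(R)\rho(R)^j .
\]
This proves \eqref{eq:moment} for $p=2$, and hypercontractivity extends it to
all $p$.

\paragraph{Step 2: All rectangles.}
Let $p>1/\eta$. Bounding a supremum by a sum,
\[
\E|\X^N-\X^M|_\dy^p\le\sum_{a,j}\ \sum_{Q\text{ dyadic}}
\frac{\E\bigl|X^{a,j}_Q[x^N]-X^{a,j}_Q[x^M]\bigr|^p}{(w(Q)\rho(Q)^j)^p}.
\]
By \eqref{eq:moment}, each term tends to $0$ and is $\lesssim|Q|^{p\eta}$
uniformly in $N,M$. Moreover
\[
\sum_{Q\text{ dyadic}}|Q|^{p\eta}
=\Bigl(\sum_{n\ge0}2^{n(1-p\eta)}\Bigr)^2<\infty .
\]
Hence $\E|\X^N-\X^M|_\dy^p\to0$, and in the same way
$\sup_N\E|\X^N|_\dy^p<\infty$. Lemma~\ref{lem:dyadic} and H\"older's inequality
now give $\E\|\X^N-\X^M\|^p\to0$ for every $p$.

The lift \eqref{eq:lift} is continuous for the $C^2$ norm of the sheet. The
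geometric rough sheets therefore form a complete separable space, in which the
$\X^N$ are random variables. So $\X^N$ converges in every $L^p$ to a random
geometric rough sheet $\X$. Its first component is a version of $x$, because
$x^N_{st}\to x_{st}$ in $L^2$.\qed

\subsection{Proof of Theorem~\ref{th:main}}

Theorem~\ref{th:integral} provides the continuous maps $\cI_a$ and property (i).
Theorem~\ref{th:lift} provides the enhancement in (ii). This enhancement is
geometric, so Corollary~\ref{cor:chain} gives \eqref{eq:strato} for all
$\varphi\in C^{m+2}(\R)$ on one event of probability one. We have realized $x$
by its harmonizable representation, as in \cite{CG}. For any other realization,
draw $\X$ from its regular conditional law given $x$, enlarging the probability
space if necessary.\qed

\begin{remark}\label{rem:same}
By Theorems~\ref{th:integral} and~\ref{th:lift}, for every $\varphi\in C^m(\R)$
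the classical integrals $\iint\varphi(x^N)\,\partial_s\partial_tx^N$ and
$\iint\varphi(x^N)\,\partial_sx^N\partial_tx^N$ converge in probability in
$\CCC$ to $\cI_1(\varphi,\X)$ and $\cI_2(\varphi,\X)$. The two integrals in the
Stratonovich formula of \cite[Section 6]{CG} are limits of the same sequences.
They therefore agree almost surely with those constructed here.
\end{remark}

\end{document}
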